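\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Exact constraints on the effective operators of the Standard Model with any number of right-handed neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heavy neutral leptons (HNLs) generate neutrino masses through a dimension-5 operator and charged lepton flavor violation through dimension-6 operators. Relations between the coefficients $\kappa$ and $S$ of these operators are known for two and three HNLs. We find necessary and sufficient conditions for a pair $(\kappa,S)$ to be generated by any number $n$ of HNLs with any prescribed masses. Far above the seesaw line, the allowed flavor patterns are exactly those with $2\rank S+\rank(\kappa|_{\ker S})\le n$. Thus oscillation data still restrict $S$ for four HNLs, one sum rule survives for five, and six are needed for a general $S$. The relations come with explicit error bounds. For four and five HNLs they give lower bounds on the tau-flavor coefficients. For two HNLs we give the optimal upper bounds on $|S_{e\tau}/S_{e\mu}|$ and $|S_{\mu\tau}/S_{e\mu}|$ in closed form.
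\end{abstract}

\section{Introduction}

Neutrino oscillations require an extension of the Standard Model (SM). A simple possibility is to add $n$ right-handed (RH) neutrinos, or heavy neutral leptons (HNLs),
\begin{equation}\label{lagr}
\delta\mathcal L=i\bar N_I\gamma^\mu\partial_\mu N_I-\Big(F_{\alpha I}\bar L_\alpha\tilde\Phi N_I+\frac{M_I}{2}\bar N_I^cN_I+h.c.\Big),
\end{equation}
where $\alpha=e,\mu,\tau$ and $0<M_1\le\dots\le M_n$. Oscillation data require $n\ge2$, but they fix neither $n$ nor the masses.

If the HNLs are much heavier than the $W$ boson, their leading effects are described by three flavor matrices \cite{Broncano,Coy},
\begin{equation}\label{defs}
\kappa=-FM^{-1}F^T,\qquad S=FM^{-2}F^\dagger,\qquad R=FM^{-2}\ln\frac{M}{M_W}\,F^\dagger ,
\end{equation}
with $M=\diag(M_I)$. The dimension-5 coefficient is $\kappa=U\diag(m_i)U^T/v^2$, where $m_i$ are the active neutrino masses, $U$ is their mixing matrix and $v=174$ GeV. The matrix $S$ multiplies the tree-level dimension-6 operator, and $R$ arises from its running. A hat will denote multiplication by $M_W^2$.

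Both $S$ and $R$ induce charged lepton flavor violation. In particular \cite{Coy,Blennow},
\begin{equation}
BR(\mu\to e\gamma)\simeq\frac{3\alpha_{em}}{8\pi}\,|v^2S_{e\mu}|^2 .
\end{equation}
The MEG II limit $BR(\mu\to e\gamma)<1.5\cdot10^{-13}$ \cite{MEG} and the precision constraints collected in \cite{Coy,GKRT} give
\begin{equation}\label{inputs}
|\hat S_{e\mu}|<2.8\cdot10^{-6},\qquad \hat S_{ee}+\hat S_{\mu\mu}<0.53\cdot10^{-3},\qquad \hat S_{\tau\tau}<0.64\cdot10^{-3}.
\end{equation}
Direct limits on $\hat S_{e\tau}$ and $\hat S_{\mu\tau}$ are only a few times $10^{-3}$, so relations between the coefficients are valuable.

Gorkavenko, Khasai, Ruchayskiy and Tsarenkova \cite{GKRT} studied two HNLs with unequal masses. In the limit of mixing far above the seesaw line they obtained
\begin{equation}\label{old}
|S_{\alpha\beta}|^2=S_{\alpha\alpha}S_{\beta\beta},\qquad
R=\frac{M_2\ln(M_1/M_W)+M_1\ln(M_2/M_W)}{M_1+M_2}\,S,
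\end{equation}
and concluded that $|\hat S_{e\tau}|,|\hat S_{\mu\tau}|<0.58\cdot10^{-3}$.

Several related results are known. In the same limit, $\kappa$ fixes the flavor direction of $S$ for $n=2$ \cite{Gavela}. For $n=3$ the matrix $S$ has rank one \cite{Kersten,Drewes} and obeys one relation involving $\kappa$ \cite{FM}. The global fit \cite{Blennow} treats these two cases, and otherwise takes $S$ to be an arbitrary positive matrix. For $n=4$, correlations were found in the special case of the minimal inverse seesaw \cite{Malinsky}. The rank of $S$ is a lower bound on $n$ \cite{Bielas}, and when it equals $n$ the Lagrangian can be reconstructed from $\kappa$ and $S$ \cite{Broncano}. Lu \cite{Lu} derived positivity and rank conditions that use the coefficients of higher-dimensional operators. Most recently, Qamar \cite{Qamar} obtained exact singular-value bounds for $n\le3$. These are necessary conditions only, and their proof does not extend to $n=4$.

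In this paper we determine all pairs $(\kappa,S)$ that \eqref{lagr} can produce, for every $n$ and every mass spectrum. The answer is the criterion \eqref{main}. From it we obtain the minimal number of HNLs and sharp bounds on the eigenvalues of $S$. We then classify the flavor patterns at large mixing, extend both relations \eqref{old} to general $n$, and apply the results to the tau-flavor coefficients.

\section{Yukawa matrix parametrisation for $n$ RH neutrinos}

Let $G=iFM^{-1}$, with columns $g_I$, and let $l_I=\ln(M_I/M_W)$. Then
\begin{equation}\label{G}
\kappa=\sum_IM_I\,g_Ig_I^T,\qquad S=\sum_Ig_Ig_I^\dagger,\qquad R=\sum_Il_I\,g_Ig_I^\dagger .
\end{equation}
We write $\kappa_1\ge\kappa_2\ge\kappa_3$ for the singular values of $\kappa$, which are the ordered values of $m_i/v^2$. The eigenvalues of $S$ are $\lambda_1\ge\lambda_2\ge\lambda_3$. The seesaw line corresponds to $S$ of the order of
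\begin{equation}\label{eps}
\epsilon=\frac{\kappa_1}{M_1},\qquad \hat\epsilon\simeq1.1\cdot10^{-14}\;\frac{\max m_i}{0.05\ {\rm eV}}\;\frac{1\ {\rm TeV}}{M_1}.
\end{equation}

The Casas--Ibarra parametrisation \cite{CI} solves the first equation in \eqref{G}. For our purpose it is better to solve the second. Let $r=\rank S$, and choose a $3\times r$ matrix $B$ with $S=BB^\dagger$. It has the left inverse $B^+=(B^\dagger B)^{-1}B^\dagger$. Since $G$ and $B$ have the same range, the general solution of $GG^\dagger=S$ is
\begin{equation}\label{param}
G=BW,\qquad WW^\dagger=1_r ,
\end{equation}
where $W$ is an $r\times n$ matrix. Together with $\kappa=GMG^T$, this requires
\begin{equation}\label{range}
d\equiv n-r\ge0,\qquad \ran\kappa\subseteq\ran S .
\end{equation}
When \eqref{range} holds, $\kappa=BCB^T$ with the symmetric matrix $C=B^+\kappa B^{+T}$. The first equation in \eqref{G} then becomes
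\begin{equation}\label{C}
WMW^T=C .
\end{equation}

We denote the singular values of $C$ by $\Lambda_1\le\dots\le\Lambda_r$. They have the dimension of mass. They depend only on $\kappa$ and $S$, because $B$ is unique up to a unitary factor on the right. For invertible $S$, the $\Lambda_k^2$ are the eigenvalues of $S^{-1}\kappa\,(S^*)^{-1}\kappa^\dagger$.

We also need the unequal-mass form of the two-state construction of \cite{Gavela}. Given flavor vectors $u,y$ and a number $\zeta>0$, assign to two HNLs the couplings
\begin{equation}\label{pair}
\sqrt{M_I}\,g_I=\zeta u+\frac{y}{2\zeta},\qquad \sqrt{M_J}\,g_J=i\Big(\zeta u-\frac{y}{2\zeta}\Big).
\end{equation}
This pair contributes exactly $uy^T+yu^T$ to $\kappa$. Put $t=\zeta^2(M_I^{-1}+M_J^{-1})$. Up to terms that stay bounded as $t\to\infty$, the pair contributes $t\,uu^\dagger$ to $S$ and $t\,l_{IJ}uu^\dagger$ to $R$, where
\begin{equation}\label{lIJ}
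l_{IJ}=\frac{M_Jl_I+M_Il_J}{M_I+M_J}.
\end{equation}

\section{Relations between $\kappa$, $S$ and $R$}

\subsection{Arbitrary mixing}

Our main result is the following. \emph{A complex symmetric matrix $\kappa$ and a positive semidefinite matrix $S$ are generated by $n$ HNLs with masses $M_1\le\dots\le M_n$ if and only if \eqref{range} holds and}
\begin{equation}\label{main}
\boxed{\;M_{k-d}\le\Lambda_k\le M_{k+d},\qquad k=1,\dots,r,\;}
\end{equation}
\emph{where $M_j=0$ for $j\le0$.}

Necessity is an instance of the interlacing of singular values \cite{Thompson}, and the argument is short. For $x\in\mathbb C^r$ put $z=W^Tx$. Then $|z|=|x|$ and $|Cx|=|WMz|\le|Mz|$, with equality if $Mz\in\ran W^\dagger$.

First impose $z_I=0$ for $I>k+d$. These are $r-k$ linear conditions on $x$. They leave a subspace of dimension at least $k$ on which $|Cx|\le M_{k+d}|x|$. By the min--max principle, $\Lambda_k\le M_{k+d}$.

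For $k>d$, impose instead $z_I=0$ for $I<k-d$, together with $Mz\in\ran W^\dagger$. These are $(k-d-1)+d=k-1$ conditions. They leave a subspace of dimension at least $r-k+1$ on which $|Cx|=|Mz|\ge M_{k-d}|x|$. Hence $\Lambda_k\ge M_{k-d}$.

Sufficiency is proved in Appendix \ref{app:suff} by constructing $W$. There are therefore no further relations between $\kappa$, $S$ and the masses. For invertible $S$ the criterion reads
\begin{equation}
\begin{array}{ll}
n=3:&\Lambda_k=M_k,\\
n=4:&\Lambda_1\le M_2,\quad M_1\le\Lambda_2\le M_3,\quad M_2\le\Lambda_3\le M_4,\\
n=5:&\Lambda_1\le M_3,\quad \Lambda_2\le M_4,\quad M_1\le\Lambda_3\le M_5,\\
n\ge6:&\Lambda_k\le M_{k+n-3}.
\end{array}
\end{equation}
The first line is the known reconstruction \cite{Broncano}.

The criterion counts the HNLs. If $\ran\kappa\subseteq\ran S$, the least number of HNLs with all masses at least $M_0$ that can generate $(\kappa,S)$ is
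\begin{equation}\label{count}
n_{\min}=\rank S+\#\{k:\Lambda_k<M_0\}.
\end{equation}
Indeed, \eqref{main} gives $\Lambda_k\ge M_0$ for $k>d$, so at most $d$ of the $\Lambda_k$ lie below $M_0$. Conversely, let $d$ be their number. Then \eqref{main} holds if we take $M_j=\Lambda_{j+d}$ for $j\le r-d$ and set the other $2d$ masses equal to $\max(\Lambda_r,M_0)$.

The criterion also bounds the eigenvalues of $S$. For $j\le\min(n,3)$ and $q=2j-n\ge1$,
\begin{equation}\label{eig}
\lambda_j\le\min_{1\le i\le q}\frac{\kappa_i}{M_{q+1-i}} .
\end{equation}
To see this, assume $\lambda_j>0$ and project the columns of $G$ onto the first $j$ eigenvectors of $S$. The projected model has $r=j$, $d=n-j$ and $\|B^+\|^2=1/\lambda_j$. The $i$-th largest singular value of its matrix $C$ is therefore at most $\kappa_i/\lambda_j$. By \eqref{main} it is at least $M_{j+1-i-d}=M_{q+1-i}$, which proves \eqref{eig}.

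The bound \eqref{eig} is attained for every spectrum. For $i\le q$, let $N_{q+1-i}$ alone generate the $i$-th largest neutrino mass. This gives $S$ the eigenvalues $\kappa_i/M_{q+1-i}$. The other HNLs form $n-j$ pairs \eqref{pair} in the orthogonal flavor subspace. They generate the rest of $\kappa$ and $n-j$ arbitrarily large eigenvalues.

To compare with \eqref{old}, define
\begin{equation}
D_{\alpha\beta}=S_{\alpha\alpha}S_{\beta\beta}-|S_{\alpha\beta}|^2\ge0 .
\end{equation}
The smaller eigenvalue of a principal $2\times2$ block of $S$ is at most $\lambda_2$, so
\begin{equation}\label{Dl}
D_{\alpha\beta}\le\lambda_2\,(S_{\alpha\alpha}+S_{\beta\beta}).
\end{equation}
Also $\lambda_1\lambda_2\le D_{e\mu}+D_{e\tau}+D_{\mu\tau}$. By \eqref{eig}, $\lambda_2\le\epsilon$ for $n\le3$ and $\lambda_3\le\epsilon$ for $n\le5$. At any mixing we thus have
\begin{align}
n=2:&\quad D_{\alpha\beta}=|\kappa_{\alpha\alpha}\kappa_{\beta\beta}-\kappa_{\alpha\beta}^2|/(M_1M_2),\label{n2}\\
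n\le3:&\quad D_{\alpha\beta}\le\epsilon\,(S_{\alpha\alpha}+S_{\beta\beta}),\label{n3}\\
n\le5:&\quad \det S\le\epsilon\,(D_{e\mu}+D_{e\tau}+D_{\mu\tau}).\label{n5}
\end{align}
The first line holds because both sides equal $|G_{\alpha1}G_{\beta2}-G_{\alpha2}G_{\beta1}|^2$. Relations \eqref{n2} and \eqref{n3} also follow from the arguments of \cite{Qamar}. Relation \eqref{n5} replaces them for four and five HNLs.

\subsection{Mixing far above the seesaw line}

Observable values of $\hat S$ exceed $\hat\epsilon$ by many orders of magnitude. We call a positive semidefinite matrix $S_\infty$ of unit trace an \emph{allowed pattern} if it is a limit of $S/\tr S$ as $\tr S\to\infty$, at fixed $\kappa$ and fixed masses. Let $Q$ be the orthogonal projector onto its kernel. \emph{For any mass spectrum, $S_\infty$ is allowed if and only if}
\begin{equation}\label{pattern}
\boxed{\;2\rank S_\infty+\rank(Q\kappa Q^T)\le n .\;}
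\end{equation}

For sufficiency, write $S_\infty=\sum_{a=1}^pu_au_a^\dagger$ with $p=\rank S_\infty$, and put $P=1-Q$. We have
\begin{equation}
\kappa=PY^T+YP^T+Q\kappa Q^T,\qquad Y=\kappa-\tfrac12P\kappa .
\end{equation}
The columns of $P$ are combinations of the $u_a$. The first two terms therefore equal $\sum_a(u_ay_a^T+y_au_a^T)$ for some vectors $y_a$, and $p$ pairs \eqref{pair} with a common $t$ generate them. By Takagi factorisation \cite{HJ}, the last term is generated by $\rank(Q\kappa Q^T)$ further HNLs with couplings independent of $t$. Any remaining HNLs are decoupled. Then $\kappa$ is reproduced exactly and $S/t\to S_\infty$.

Necessity follows from an estimate at finite mixing, proved in Appendix \ref{app:finite}. Let $Q_p$ project onto the complement of the first $p$ eigenvectors of $S$. Let $\sigma_j$ denote the $j$-th largest singular value, with $\sigma_j=0$ for $j>3$. If $\lambda_p>\epsilon$, then
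\begin{equation}\label{finite}
2p\le n,\qquad \sigma_{n-2p+1}\big(Q_p\kappa Q_p^T\big)\le\frac{\epsilon}{\lambda_p-\epsilon}\,\kappa_1 .
\end{equation}
For $p=\rank S_\infty$ we have $\lambda_p\to\infty$ and $Q_p\to Q$ in the limit. This gives \eqref{pattern}.

Table \ref{tab:patterns} lists the solutions of \eqref{pattern}. For $n=2$ the condition says $\kappa=uy^T+yu^T$, and $x_\pm$ are the two factors of $\kappa$, given in \eqref{xpm}. For $n=3$ it says that the $2\times2$ block of $\kappa$ orthogonal to $u$ is singular. The determinant of this block equals $u^T\adj(\kappa)u$ up to a phase, where $\adj$ is the adjugate matrix. These two rows agree with \cite{Gavela,FM}. The other rows complete the classification, with no assumption about lepton number symmetry or textures.

\begin{table}[t]
\centering
\begin{tabular}{|c|l|c|}
\hline
$n$ & necessary and sufficient condition & real parameters\\
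\hline
2 & $S_\infty=uu^\dagger$ with $u\propto x_\pm$ & 0\\
3 & $S_\infty=uu^\dagger$ with $u^T\adj(\kappa)\,u=0$ & 2\\
4 & $S_\infty w=0$ for some $w\ne0$ with $w^\dagger\kappa\,w^*=0$ & 5\\
5 & $\det S_\infty=0$ & 7\\
$\ge6$ & none & 8\\
\hline
\end{tabular}
\caption{Allowed flavor patterns at a fixed neutrino mass matrix.}
\label{tab:patterns}
\end{table}

\subsection{The matrix $R$ and radiative corrections}

If all $M_I>M_W$, the replacements $g_I\to\sqrt{l_I}\,g_I$ and $M_I\to M_I/l_I$ turn $S$ into $R$ and leave $\kappa$ unchanged. All the results above therefore hold for $(\kappa,R)$, with the masses replaced by the ordered values of $M_I/l_I$.

To relate $R$ to $S$, let $l_-$ and $l_+$ be the smallest and largest of the numbers $l_{IJ}$, $I\ne J$, in \eqref{lIJ}. Then, as inequalities between Hermitian matrices,
\begin{equation}\label{RS}
l_-S-\epsilon\ln\frac{M_n}{M_1}\;\le\;R\;\le\;l_+S+\epsilon\ln\frac{M_n}{M_1}.
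\end{equation}
Indeed, take a unit vector $x$ and put $h_I=M_I|x^\dagger g_I|^2$. Since $|\sum_IM_I(x^\dagger g_I)^2|=|x^\dagger\kappa x^*|\le\kappa_1$, we have $h_I\le\sum_{J\ne I}h_J+\kappa_1$ for each $I$. Next,
\begin{equation}
x^\dagger(R-l_-S)x=\sum_Ia_Ih_I,\qquad a_I=\frac{l_I-l_-}{M_I},
\end{equation}
and $a_I+a_J=(M_I^{-1}+M_J^{-1})(l_{IJ}-l_-)\ge0$ for $I\ne J$. If no $a_I$ is negative, the sum is non-negative. If some $a_I<0$, all the others are at least $|a_I|$, so the sum is at least $-|a_I|\kappa_1\ge-\epsilon\ln(M_n/M_1)$. The upper bound follows in the same way from $a_I=(l_+-l_I)/M_I$.

The constants $l_\pm$ cannot be improved, because any two HNLs can serve as the pair \eqref{pair} of a rank-one pattern. For $n=2$ we have $l_-=l_+$, and \eqref{RS} is the second relation in \eqref{old} with an explicit error.

At large mixing and unequal masses, the one-loop correction to $\kappa$ is important. At leading order in the mixing angles, it replaces $M_I$ in the first equation of \eqref{G} by $\tilde M_I=M_I[1-f(M_I)]$ \cite{Grimus,LMP}, where
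\begin{equation}
f(M)=\frac{M^2}{32\pi^2v^2}\left[\frac{3\ln(M^2/M_Z^2)}{M^2/M_Z^2-1}+\frac{\ln(M^2/M_H^2)}{M^2/M_H^2-1}\right]
\end{equation}
and $f(1\,{\rm TeV})\simeq0.02$. Our derivations use only the form of \eqref{G}. They remain valid with $M_I\to\tilde M_I>0$ at fixed $l_I$, and Table \ref{tab:patterns} is unchanged.

\section{Numerical results and constraints}

The numbers below come from substituting measured parameters into closed formulas, and are not the result of a fit. We use the JUNO values $\sin^2\theta_{12}=0.3036\pm0.0064$ and $\Delta m^2_{21}=(7.388\pm0.078)\cdot10^{-5}\,{\rm eV}^2$, as quoted in \cite{Beccaria}. The other parameters are from \cite{NuFit}, with Super-Kamiokande data included. Their central values for normal (inverted) ordering are $\sin^2\theta_{23}=0.470\,(0.550)$, $\sin^2\theta_{13}=0.02215\,(0.02231)$ and $|\Delta m^2_{3\ell}|=2.513\,(2.484)\cdot10^{-3}\,{\rm eV}^2$.

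We write $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$, and $U_i$ for the columns of $U$. We also set
\begin{equation}
\rho=\sqrt{m_2/m_b},
\end{equation}
where $b=3$ for normal ordering (NO) and $b=1$ for inverted ordering (IO).

\subsection{Two and three RH neutrinos}

For two HNLs with any masses and any mixing, Appendix \ref{app:two} gives
\begin{equation}\label{tau}
|S_{\alpha\tau}|\le K_{\alpha\tau}|S_{e\mu}|+\tfrac32(K_{\alpha\tau}+1)\,\epsilon,\qquad\alpha=e,\mu .
\end{equation}

Normal ordering, with $q_\pm=c_{13}\pm\rho s_{12}s_{13}$:
\begin{equation}\label{KNO}
K_{e\tau}=\frac{c_{23}q_-+\rho c_{12}s_{23}}{s_{23}q_--\rho c_{12}c_{23}},\qquad
K_{\mu\tau}=\frac{c_{23}q_++\rho c_{12}s_{23}}{\rho s_{12}c_{13}-s_{13}} .
\end{equation}

Inverted ordering, with $t_\pm=(\rho c_{12}\pm s_{12})/(c_{12}\mp\rho s_{12})$:
\begin{equation}\label{KIO}
K_{e\tau}=\frac{s_{23}t_-+c_{23}s_{13}}{c_{23}t_--s_{23}s_{13}},\qquad
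K_{\mu\tau}=\frac{s_{23}t_++c_{23}s_{13}}{c_{13}} .
\end{equation}
These formulas require positive denominators, as is the case for the parameters used here. They are the smallest constants valid for all Dirac and Majorana phases.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
quantity & ordering & $K$ & bound of \cite{GKRT} & bound from \eqref{tau}\\
\hline
$|\hat S_{e\tau}|$ & NO & 2.3 (2.6) & $5.8\cdot10^{-4}$ & $6.5\,(7.4)\cdot10^{-6}$\\
$|\hat S_{\mu\tau}|$ & NO & 12.8 (16.5) & $5.8\cdot10^{-4}$ & $3.6\,(4.6)\cdot10^{-5}$\\
$|\hat S_{e\tau}|$ & IO & 8.7 ($\approx130$) & $5.8\cdot10^{-4}$ & $2.5\,(\approx36)\cdot10^{-5}$\\
$|\hat S_{\mu\tau}|$ & IO & 3.8 (4.4) & $5.8\cdot10^{-4}$ & $1.1\,(1.3)\cdot10^{-5}$\\
\hline
\end{tabular}
\caption{Upper bounds for two HNLs at central oscillation parameters. Values in brackets refer to the least favorable corner of the $3\sigma$ ranges. For IO the denominator of $K_{e\tau}$ nearly vanishes there.}
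\label{tab:tau}
\end{table}

The resulting limits are shown in Table \ref{tab:tau}. At central values they are 16 to 90 times stronger than those of \cite{GKRT}. With the older input $|\hat S_{e\mu}|<6.8\cdot10^{-6}$ used in that paper, the gain would be a factor of 7 to 37. Limits of the same order as ours were already found numerically in the global fit \cite{Blennow}. What \eqref{tau} adds is a closed form that is valid for all masses and mixings.

For $n\ge3$ and generic $\kappa$, no bound of the form \eqref{tau} exists. The equation $u^T\adj(\kappa)u=0$ then has solutions with $u_\mu=0$ and $u_eu_\tau\ne0$, and likewise with $e\leftrightarrow\mu$. For $n=3$ the patterns still obey $|S_{e\tau}S_{\mu\tau}|=|S_{e\mu}|S_{\tau\tau}$, so the two coefficients cannot both be large, as noted in \cite{Ohlsson}. For $n\ge4$ every rank-one pattern is allowed. The value $0.58\cdot10^{-3}$ is then the best upper bound that follows from \eqref{inputs}.

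\subsection{Four and five RH neutrinos}

In these cases the relations bound the tau-flavor coefficients from below. Suppose that all $S_{\alpha\alpha}>0$, and let $\chi_{\alpha\beta}=|S_{\alpha\beta}|/\sqrt{S_{\alpha\alpha}S_{\beta\beta}}$ and $\varphi=\arg(S_{e\mu}S_{\mu\tau}S_{\tau e})$. Dividing \eqref{n5} by $S_{ee}S_{\mu\mu}S_{\tau\tau}$ gives
\begin{equation}
0\le1-\chi_{e\mu}^2-\chi_{e\tau}^2-\chi_{\mu\tau}^2+2\chi_{e\mu}\chi_{e\tau}\chi_{\mu\tau}\cos\varphi\le\sum_\alpha\frac{\epsilon}{S_{\alpha\alpha}} .
\end{equation}
Using $2\chi_{e\tau}\chi_{\mu\tau}\le\chi_{e\tau}^2+\chi_{\mu\tau}^2$, we obtain for all $n\le5$ the sum rule
\begin{equation}\label{sumrule}
1-\chi_{e\mu}-\sum_\alpha\frac{\epsilon}{S_{\alpha\alpha}}\;\le\;\frac{|S_{e\tau}|^2}{S_{ee}S_{\tau\tau}}+\frac{|S_{\mu\tau}|^2}{S_{\mu\mu}S_{\tau\tau}}\;\le\;1+\chi_{e\mu}.
\end{equation}
For example, if all three $\hat S_{\alpha\alpha}$ are at least $10^{-4}$, then \eqref{inputs} gives $\chi_{e\mu}<0.028$. At least one of $|\hat S_{e\tau}|$ and $|\hat S_{\mu\tau}|$ must then exceed $6.9\cdot10^{-5}$.

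For $n=4$ oscillation data give more. Let $w$ be the unit eigenvector of $S$ belonging to $\lambda_3$, and put $w_i=U_i^\dagger w$. For $\lambda_2>\epsilon$, the estimate \eqref{finite} with $p=2$ reads
\begin{equation}
\Big|\sum_im_iw_i^2\Big|\le\xi\max_im_i,\qquad\xi=\frac{\epsilon}{\lambda_2-\epsilon}.
\end{equation}
In both orderings $m_2$ is the largest mass other than $m_b$. Hence $m_b|w_b|^2\le m_2(1-|w_b|^2)+\xi\max m_i$, that is,
\begin{equation}
|w_b|^2\le\frac{m_2+\xi\max m_i}{m_2+m_b}\equiv\sin^2\psi .
\end{equation}
Put $|U_{\alpha b}|=\sin\phi_\alpha$. If $\phi_\alpha>\psi$, the Schwarz inequality gives
\begin{equation}
|w_\alpha|\le|w_b|\sin\phi_\alpha+\sqrt{1-|w_b|^2}\,\cos\phi_\alpha\le\cos(\phi_\alpha-\psi).
\end{equation}
Since $S\ge\lambda_2(1-ww^\dagger)$, it follows that $S_{\alpha\alpha}\ge\lambda_2\sin^2(\phi_\alpha-\psi)$. Now either $\lambda_2\le10^4\epsilon$ or $\xi<1/9999$. Combining this with \eqref{Dl}, we find at any mixing
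\begin{equation}\label{four}
\frac{S_{\beta\beta}S_{\gamma\gamma}-|S_{\beta\gamma}|^2}{S_{\beta\beta}+S_{\gamma\gamma}}\le\max\big(A_\alpha S_{\alpha\alpha},\,10^4\epsilon\big),
\end{equation}
where $\alpha,\beta,\gamma$ are the three flavors and $A_\alpha=\sin^{-2}(\phi_\alpha-\psi)$ is evaluated at $\xi=1/9999$. At central oscillation parameters we can take the following values.

Normal ordering:
\begin{equation}
A_\mu=8.5,\quad A_\tau=6.3\quad(m_1=0);\qquad A_\mu=32,\quad A_\tau=19\quad(m_1\le0.02\ {\rm eV}).
\end{equation}

Inverted ordering:
\begin{equation}
A_e=31\quad(\text{any }m_3).
\end{equation}

For normal ordering, \eqref{four} with $\alpha=\tau$ bounds $S_{\tau\tau}$ from below using only electron and muon coefficients. With $\alpha=\mu$, it shows that $|S_{e\tau}|^2\simeq S_{ee}S_{\tau\tau}$ persists for four HNLs whenever $A_\mu S_{\mu\mu}\ll S_{ee},S_{\tau\tau}$. Both statements fail for $n=5$, where every diagonal pattern of rank two is allowed.

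\section{Conclusions}

The criterion \eqref{main} contains all relations between the dimension-5 coefficient $\kappa$, the dimension-6 coefficient $S$ and the HNL masses, for any number of HNLs. It gives the minimal number of HNLs \eqref{count} and the sharp eigenvalue bounds \eqref{eig}. Far above the seesaw line, the allowed flavor patterns are given by \eqref{pattern} and do not depend on the masses.

The relations \eqref{old} of \cite{GKRT} belong to the case $n=2$ of this classification. For four HNLs they are replaced by \eqref{sumrule} and \eqref{four}, and for five by \eqref{sumrule} alone. The unrestricted matrix $S$ used in general global fits needs at least six HNLs. For every $n$, the matrix $R$ obeys the two-sided bound \eqref{RS}.

The sufficiency statements are algebraic. They impose neither perturbativity of the Yukawa couplings nor absence of fine-tuning, and two-loop corrections to $\kappa$ are not included. We have characterised the pairs $(\kappa,S)$ and $(\kappa,R)$ completely, but for the triple $(\kappa,S,R)$ we give only necessary conditions. We have not revisited the baryon asymmetry bounds of \cite{GKRT}.

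\appendix

\section{Appendix: sufficiency of the criterion}\label{app:suff}

We use the real form of the theorem of Fan and Pall \cite{FanPall}. Let $a_1\ge\dots\ge a_n$ and $b_1\ge\dots\ge b_r$ be real numbers, and let $d=n-r$. A real $r\times n$ matrix $O$ with $OO^T=1_r$ and $O\diag(a)O^T=\diag(b)$ exists if and only if
\begin{equation}\label{FP}
a_j\ge b_j\ge a_{j+d},\qquad j=1,\dots,r .
\end{equation}

Relabel in decreasing order, $\mu_i=M_{n+1-i}$ and $\nu_i=\Lambda_{r+1-i}$. Then \eqref{main} becomes $\mu_i\ge\nu_i\ge\mu_{i+2d}$, with $\mu_i=0$ for $i>n$. Give the HNLs alternating CP parities by forming the decreasing lists
\begin{equation}
a=(\mu_1,\mu_3,\dots,-\mu_4,-\mu_2),\qquad b=(\nu_1,\nu_3,\dots,-\nu_4,-\nu_2).
\end{equation}
We check \eqref{FP} for the two halves of $b$.

For $b_j=\nu_{2j-1}$ we have $a_j=\mu_{2j-1}\ge b_j$. The entry $a_{j+d}$ equals $\mu_{2j-1+2d}$ if $2j-1+2d\le n$, and is negative otherwise. In both cases $a_{j+d}\le b_j$.

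For $b_{r+1-j}=-\nu_{2j}$ we have $a_{r+1-j+d}=a_{n+1-j}=-\mu_{2j}\le b_{r+1-j}$. The entry $a_{r+1-j}$ equals $-\mu_{2j+2d}$ if $2j+2d\le n$, and is positive otherwise. In both cases $a_{r+1-j}\ge b_{r+1-j}$.

Hence $O$ exists. We can write $\diag(a)=ZMZ^T$, where $Z$ is a permutation matrix with some entries multiplied by $i$. Takagi factorisation, with the signs absorbed in the same way, gives $C=V\diag(b)V^T$ with $V$ unitary. The matrix $W=VOZ$ satisfies $WW^\dagger=1_r$ and \eqref{C}. Therefore
\begin{equation}
F=-i\,BVOZM
\end{equation}
generates the given $\kappa$ and $S$ with the given masses.

\section{Appendix: estimate at finite mixing}\label{app:finite}

Consider the Hermitian $6\times6$ matrix
\begin{equation}
H=\begin{pmatrix}M_1S&\kappa\\ \kappa^\dagger&M_1S^*\end{pmatrix}
=\begin{pmatrix}G&0\\0&G^*\end{pmatrix}
\begin{pmatrix}M_11_n&M\\ M&M_11_n\end{pmatrix}
\begin{pmatrix}G&0\\0&G^*\end{pmatrix}^{\!\dagger}.
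\end{equation}
Positive block matrices of a similar shape, built from higher-dimensional coefficients, appear in \cite{Lu}. Our $H$ is in general indefinite. The middle factor has eigenvalues $M_1\pm M_I$, exactly $n$ of which are positive. So $H$ cannot be positive definite on a subspace of dimension greater than $n$.

Let $P_p=1-Q_p$ and $\mathcal A=\ran P_p\oplus\ran P_p^*$. The block-diagonal part of $H$ is positive semidefinite and preserves $\mathcal A$. The off-diagonal part $J$ has norm $\kappa_1$. Thus $H\ge M_1(\lambda_p-\epsilon)>0$ on $\mathcal A$, which gives $2p\le n$.

Put $k=n-2p+1$, and suppose that $\sigma=\sigma_k(Q_p\kappa Q_p^T)$ is positive. The compression of $J$ to $\mathcal A^\perp$ has eigenvalues $\pm\sigma_j(Q_p\kappa Q_p^T)$. Hence $J\ge\sigma$ on some $k$-dimensional subspace $\mathcal B\subseteq\mathcal A^\perp$. For $x\in\mathcal A$ and $y\in\mathcal B$,
\begin{equation}
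(x+y)^\dagger H(x+y)\ge M_1(\lambda_p-\epsilon)|x|^2-2\kappa_1|x||y|+\sigma|y|^2 .
\end{equation}
The space $\mathcal A\oplus\mathcal B$ has dimension $n+1$, so the right side cannot be positive definite. Therefore $M_1(\lambda_p-\epsilon)\sigma\le\kappa_1^2$, which is \eqref{finite}.

\section{Appendix: tau-flavor bounds for two RH neutrinos}\label{app:two}

For $n=2$ the lightest neutrino is massless. Define
\begin{equation}\label{xpm}
x_\pm=\frac{\sqrt{m_b}\,U_b\pm i\sqrt{m_2}\,U_2}{v},\qquad a_\pm=\sqrt{M_1}\,g_1\pm i\sqrt{M_2}\,g_2 .
\end{equation}
Then $2\kappa=x_+x_-^T+x_-x_+^T=a_+a_-^T+a_-a_+^T$. The factorisation of a quadratic form into linear factors is unique up to order and scale. Hence $a_+=\zeta x_\pm$ and $a_-=x_\mp/\zeta$ for some complex $\zeta$, and $|a_+||a_-|=\kappa_1+\kappa_2$. Substitution in \eqref{G} gives
\begin{equation}
S=\frac{M_1+M_2}{4M_1M_2}\big(a_+a_+^\dagger+a_-a_-^\dagger\big)+\frac{M_2-M_1}{4M_1M_2}\big(a_+a_-^\dagger+a_-a_+^\dagger\big).
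\end{equation}
Separating the term quadratic in the longer of $a_\pm$, we get
\begin{equation}
S=t\,xx^\dagger+E,\qquad \|E\|\le(\kappa_1+\kappa_2)\frac{3M_2-M_1}{4M_1M_2}\le\frac32\,\epsilon ,
\end{equation}
with $t>0$ and $x=U_b+\rho zU_2$. The unit complex number $z$ absorbs the Majorana phase. This proves \eqref{tau} with
\begin{equation}
K_{e\tau}=\max_{z,\delta}|x_\tau/x_\mu|,\qquad K_{\mu\tau}=\max_{z,\delta}|x_\tau/x_e| ,
\end{equation}
where $\delta$ is the Dirac phase. These constants are optimal, because $t$ can be arbitrarily large.

Normal ordering. Put $p=\rho c_{12}z$ and $q=c_{13}-\rho s_{12}s_{13}ze^{i\delta}$. Then
\begin{equation}
|x_e|=|s_{13}+\rho s_{12}c_{13}ze^{i\delta}|,\qquad x_\mu=c_{23}p+s_{23}q,\qquad x_\tau=-s_{23}p+c_{23}q .
\end{equation}
The phases $z$ and $ze^{i\delta}$ are independent. At fixed $ze^{i\delta}$, taking $p$ opposite in phase to $q$ both maximises $|x_\tau|$ and minimises $|x_\mu|$. The ratio $|x_\tau/x_\mu|$ then decreases with $|q|$, so it is largest at $|q|=q_-$. The choice $ze^{i\delta}=-1$ gives the largest value $|q|=q_+$ and the smallest $|x_e|$ at once. This proves \eqref{KNO}.

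Inverted ordering. Put $y_1=c_{12}+\rho s_{12}z$ and $y_2=-s_{12}+\rho c_{12}z$. Then
\begin{equation}
x_e=c_{13}y_1,\qquad x_\mu=c_{23}y_2-s_{23}s_{13}e^{i\delta}y_1,\qquad x_\tau=-s_{23}y_2-c_{23}s_{13}e^{i\delta}y_1 .
\end{equation}
Taking $e^{i\delta}y_1$ in phase with $y_2$ both maximises $|x_\tau|$ and minimises $|x_\mu|$. Then $|x_\tau/x_\mu|$ decreases with $|y_2/y_1|$, while $|x_\tau/x_e|$ increases with it. The ratio $|y_2/y_1|$ ranges from $t_-$ at $z=1$ to $t_+$ at $z=-1$. This proves \eqref{KIO}.

\end{document}
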